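\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bz}{\mathbf z}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\hs}[1]{\|#1\|_{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Hellinger bounds for conditionally Gaussian vectors\\ and a two-thirds law for deep ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
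\begin{document}
\maketitle

\begin{abstract}
We determine how many inputs are needed to tell a deep ReLU network of width $n$, with Gaussian weights and biases, from its infinite-width Gaussian limit. On $N$ well-spread inputs in a cube, the total variation distance between the two laws has the exact order $\min\{1,N^{3/2}/n\}$, for every fixed depth and input dimension $d$. It tends to zero if $N\ll n^{2/3}$ and to one if $N\gg n^{2/3}$. With observation noise of variance $\tau^2$, the same holds with $N$ replaced by $\min\{N,(N/\tau^2)^{d/(d+3)}\}$. The main tool is a dimension-free Hellinger bound for conditionally Gaussian vectors whose covariance is close to a matrix martingale. As an application, we show that a Bayesian network and its Gaussian limit have asymptotically the same evidence, at a fixed noise level, if and only if the sample size is $o(n^{2/3+2/d})$. In this range their posterior predictions also agree. These results extend the fixed-sample bounds of Celli and Peccati (2025) to datasets that grow with the width.
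\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Overview}

A fully connected network with Gaussian parameters converges to a Gaussian process as its width $n$ diverges \cite{Neal,Han}. On a fixed finite set of inputs, Celli and Peccati \cite{CP} obtained the optimal rate $1/n$ in total variation. In statistical applications, however, the Gaussian process replaces the network on a whole dataset, which may have more than $n$ points. The constants in fixed-sample bounds then blow up, because the dimension grows and the limiting covariance becomes nearly singular.

This paper finds the exact order of the error for ReLU networks and inputs that fill a cube of fixed dimension.

\begin{theorem}[Informal version of Theorem \ref{t:main} and Corollary \ref{c:main}]
Observe a Gaussian ReLU network of width $n$ and fixed depth at $N$ well-spread points of $[0,1]^d$, with Gaussian noise of variance $\tau^2\ge0$. Set
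\begin{equation}\label{e:P}
P=\min\big\{N,\ (N/\tau^2)^{d/(d+3)}\big\}.
\end{equation}
The total variation distance from the Gaussian limit is of order $\min\{1,P^{3/2}/n\}$. It tends to one when $P\gg n^{2/3}$.
\end{theorem}

There are no logarithmic factors, and the exponent $2/3$ depends neither on the depth nor on $d$.

\subsection{Main abstract bound}

For laws with densities $p,q$ with respect to some measure, the total variation and Hellinger distances are $d_{TV}=\frac12\|p-q\|_{L^1}$ and $d_H=\|\sqrt p-\sqrt q\|_{L^2}$. Recall that $d_{TV}\le d_H\le\sqrt2$.

\begin{defin}
A random vector $F$ in $\R^N$ is \emph{conditionally Gaussian}, with conditional covariance $A$, if $A$ is a random positive semi-definite matrix and the law of $F$ given $A$ is $\cN(0,A)$.
\end{defin}

We give matrices the Hilbert--Schmidt inner product, and write $X\otimes X$ for the operator $B\mapsto\langle X,B\rangle X$.

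\begin{theorem}\label{t:abs}
Let $G\sim\cN(0,I_N)$, and let $F$ be conditionally Gaussian with conditional covariance
\[
A=I_N+\sum_{i=1}^{i_*}X_i+R,
\]
where the symmetric matrices $X_i$ are martingale differences for a filtration $(\mathcal G_i)$. Put
\[
\mathcal C_i=\E[X_i\otimes X_i\,|\,\mathcal G_{i-1}],\qquad
\alpha=\sum_i\E[\hs{\mathcal C_i}^2]^{1/2},\qquad
\beta=\sum_i\E[\hs{X_i}^6]^{1/2}.
\]
For every $\theta\in(0,1]$ there is a constant $C_\theta$, depending only on $\theta$, such that
\[
d_H(F,G)\le C_\theta\Big(\alpha+\sqrt\beta+\E[\hs R^2]^{1/2}+\PP(\lambda_{\min}(A)<\theta)^{1/2}\Big).
\]
\end{theorem}

Unlike the estimates of \cite[Theorems 2 and 3]{CP}, this bound can be small while $\hs{A-I_N}$ is large.

\subsection{ReLU networks as conditionally Gaussian objects}

Fix integers $d,L\ge1$, hidden widths $n_1,\dots,n_L$, and $n_0=d$, $n_{L+1}=1$. With $\sigma(t)=\max\{t,0\}$, define for $x\in\R^d$
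\[
z^{(1)}_j(x)=b_j^{(1)}+\sum_{k=1}^dW^{(1)}_{jk}x_k,\qquad
z_j^{(\ell+1)}(x)=b_j^{(\ell+1)}+\sum_{k=1}^{n_\ell}W_{jk}^{(\ell+1)}\sigma(z_k^{(\ell)}(x)).
\]

\begin{hyp}\label{a:init}
The parameters are independent, with $b^{(\ell)}_j\sim\cN(0,C_b)$ and $W^{(\ell)}_{jk}\sim\cN(0,C_W/n_{\ell-1})$, where $C_b,C_W>0$. We write $n=\min\{n_1,\dots,n_L\}$.
\end{hyp}

Let $\mathcal F_\ell$ be generated by the parameters of the first $\ell$ layers, and put $\ph_k^{(\ell)}=\sigma(z_k^{(\ell)})$. Given $\mathcal F_{\ell-1}$, the fields $z_j^{(\ell)}$ are i.i.d.\ centered Gaussian with covariance $A^{(\ell)}$, where
\[
A^{(1)}(x,y)=C_b+\frac{C_W}d\,x\cdot y,\qquad
A^{(\ell+1)}(x,y)=C_b+\frac{C_W}{n_\ell}\sum_{k=1}^{n_\ell}\ph_k^{(\ell)}(x)\ph_k^{(\ell)}(y).
\]
For a centered Gaussian field $g$ with covariance $A$, set
\[
\Phi(A)(x,y)=C_b+C_W\E[\sigma(g(x))\sigma(g(y))].
\]
Let $K^{(1)}=A^{(1)}$ and $K^{(\ell+1)}=\Phi(K^{(\ell)})$. The infinite-width limit $G^{(L+1)}$ is the centered Gaussian field with covariance $K=K^{(L+1)}$.

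\subsection{Main results: tight bounds for a growing number of inputs}

A \emph{design} is a family $(x_i,\tau_i)_{i\le N}$ of inputs $x_i\in[0,1]^d$ and noise levels $\tau_i\ge0$. With independent standard Gaussian errors $\varepsilon_i$, we compare
\[
F=\big(z^{(L+1)}(x_i)+\tau_i\varepsilon_i\big)_{i\le N}
\quad\text{and}\quad
G=\big(G^{(L+1)}(x_i)+\tau_i\varepsilon_i\big)_{i\le N}.
\]
A cube of side $h$ means a translate of $[0,h)^d$. On such a cube the limit field differs from an affine function by about $h^{3/2}$. The next definition records whether a design can see a deviation of this size. We use the convention $1/0=\infty$.

\begin{defin}
Let $0<h\le1$.
\begin{itemize}
\item A design is \emph{$h$-sparse} if its indices split into sets $I_0,I_1$ such that $|x_i-x_j|\ge h$ for distinct $i,j\in I_0$, and $\sum_{i\in I_1:\,x_i\in Q}\tau_i^{-2}\le h^{-3}$ for every cube $Q$ of side $h$.
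\item A design is \emph{$h$-dense} if $\sum_{i:\,x_i\in Q}\tau_i^{-2}\ge h^{-3}$ for every cube $Q\subset[0,1]^d$ of side $h$.
\end{itemize}
\end{defin}

Sparseness persists when $h$ decreases, and denseness persists when $h$ increases.

\begin{theorem}\label{t:main}
Let Assumption \ref{a:init} hold and fix $\kappa\ge1$. There are positive constants $C,c,h_0,n_*$, depending only on $d,L,C_b,C_W,\kappa$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $h$-sparse design,
\[
d_{TV}(F,G)\le d_H(F,G)\le C\,\frac{h^{-3d/2}}n .
\]
\item[\rm(ii)] If $n\ge n_*$ and $n_1\le\kappa n$, then for every $h$-dense design with $h\le h_0$,
\[
d_{TV}(F,G)\ge c\min\Big\{1,\frac{h^{-3d/2}}n\Big\}.
\]
\item[\rm(iii)] Along any sequence of $h$-dense designs with $n\to\infty$, $n_1\le\kappa n$ and $h^{-3d/2}/n\to\infty$, one has $d_{TV}(F,G)\to1$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{c:main}
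Suppose that the inputs are at mutual distance at least $N^{-1/d}/\kappa$, and that every cube of side $\kappa N^{-1/d}$ in $[0,1]^d$ contains one of them. Let $\tau_i=\tau$ and $n_1\le\kappa n$, and define $P$ by \eqref{e:P}. If $n$ and $P$ exceed a constant, then
\[
d_{TV}(F,G)\asymp d_H(F,G)\asymp\min\{1,P^{3/2}/n\},
\]
uniformly in $n$, $N$ and $\tau\ge0$. If $n\to\infty$ and $P/n^{2/3}\to\infty$, then $d_{TV}(F,G)\to1$.
\end{coro}

\subsection{Remarks on Theorem \ref{t:main}}

\begin{remark}
A fixed set of distinct inputs is $h$-sparse for some $h$, so part (i) contains the rate $1/n$ of \cite[Theorem 5]{CP} for the values of a ReLU network. For noiseless inputs as in Corollary \ref{c:main} and equal widths, the explicit bound of \cite[Theorem 3]{CP} is at least of order $N^3/n$.
\end{remark}

\begin{remark}
Here is a heuristic for the exponent. In coordinates where $G$ is standard, a neuron is a vector $v$ with $|v|^2\approx P$. The conditional covariance is then at Hilbert--Schmidt distance about $P/\sqrt n$ from the identity, so conditioning on the hidden layers only reaches $P\ll\sqrt n$. After averaging, the leading error is the fourth cumulant tensor, whose squared norm is about $n^{-2}\E\langle v,v'\rangle^4$. Two first-layer neurons have their kinks within distance $h$ of each other with probability about $h^d=1/P$, and then $\langle v,v'\rangle\approx P$. This gives $P^3/n^2$.
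\end{remark}

\subsection{Application to Bayesian deep neural networks}

Take the network, or its limit, as the prior for a function $f$ in the model $y_i=f(x_i)+\tau_i\varepsilon_i$, with $\tau_i>0$. Let $p_n(y)$ and $p_\infty(y)$ be the two marginal densities of the labels, that is, the evidences. Let $\Pi_n(\cdot|y)$ and $\Pi_\infty(\cdot|y)$ be the posterior laws of the values of $f$ on a finite test set in $[0,1]^d$.

\begin{theorem}\label{t:bayes}
{\rm(i)} If the training design together with the noiseless test inputs is $h$-sparse, then for $p\in\{p_n,p_\infty\}$,
\[
\int|p_n-p_\infty|\,dy+\int d_{TV}\big(\Pi_n(\cdot|y),\Pi_\infty(\cdot|y)\big)\,p(y)\,dy\le C\,\frac{h^{-3d/2}}n .
\]
{\rm(ii)} Let the $N$ training inputs be i.i.d.\ uniform on $[0,1]^d$, let $\tau_i=\tau>0$ be fixed, and let $n,N\to\infty$ with $n_1\le\kappa n$.

If $N=o(n^{2/3+2/d})$, then $p_n(y)/p_\infty(y)\to1$ and $d_{TV}(\Pi_n(\cdot|y),\Pi_\infty(\cdot|y))\to0$ in probability under either model. This holds for any test sets with separation at least $N^{-1/(d+3)}$.

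If $N/n^{2/3+2/d}\to\infty$, then $p_n(y)/p_\infty(y)$ tends in probability to $0$ under the Gaussian model and to $\infty$ under the network model. If $N\asymp n^{2/3+2/d}$, it does not tend to $1$ in probability.
\end{theorem}

For $d\le5$ the admissible sample size is thus much larger than the width.

\subsection{Literature review}

\paragraph{Fixed sets of inputs.}
Basteri and Trevisan \cite{BT} proved the Wasserstein rate $n^{-1/2}$, and Trevisan \cite{Trev} improved it to $1/n$. In total variation the rate $1/n$ is due to Favaro et al.\ \cite{FHMNP} for one input and to Celli and Peccati \cite{CP} for several. Nica and Ortmann \cite{NO} add a fourth-order Hermite correction and reach $n^{-2}$. Non-Gaussian weights are treated in \cite{Celli,GKR}, and posterior convergence on a fixed dataset in \cite{Hron,Trev,CP}. These works cover broad classes of activations, whereas our estimates are specific to the ReLU.

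\paragraph{Functional results and growing datasets.}
Function-space bounds are proved in \cite{EMS,BGRS,FHMNP}. They use transport or smooth distances, which do not control total variation on many inputs. Wiederhold, Ayday and Ghoshdastidar \cite{WAG} track the number of inputs in a Wasserstein bound for shallow polynomial networks. Bayesian inference with growing samples is studied for linear and shaped networks in \cite{HZ,HJ}, and by methods of statistical physics in \cite{Bag}. We know of no earlier sharp total variation threshold for ReLU networks in fixed input dimension.

\paragraph{Borrowed ideas.}
Theorem \ref{t:abs} combines Lindeberg's replacement method with the Hermite expansion of a Gaussian density in its covariance, which is used in \cite{Trev,CP}. The Sobolev index $(d+3)/2$ of ReLU kernels is known \cite{BB,Bach23}, as is its link with the Radon transform \cite{OWSS}; we prove the version that we need. The quantity $|v|^2$ is a leverage score in the sense of \cite{Bach17}. Lemma \ref{l:neuron}(c) is a probabilistic endpoint version of the boundedness of $f\mapsto|f|$ on Besov spaces \cite{BM}. The use of the lowest nontrivial polynomial as a test follows \cite{BDER}.

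\subsection{Structure of the paper}

Section \ref{s:pre} collects the analytic tools. Section \ref{s:abs} proves Theorem \ref{t:abs}. Sections \ref{s:up} and \ref{s:low} prove the upper and lower bounds in Theorem \ref{t:main}. The Appendix proves Corollary \ref{c:main}, Theorem \ref{t:bayes} and Lemmas \ref{l:sob}--\ref{l:dec}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and classical inequalities}

Constants in $\lesssim$ depend only on $d,L,C_b,C_W,\kappa$ and on the order of the moment considered. We write $\|X\|_p$ for the $L^p(\PP)$ norm of the Euclidean or Hilbert--Schmidt norm of $X$. \emph{A bound on $\|\cdot\|_p$ is always asserted for every finite $p$.} For a kernel $B$ and a finite signed measure $\mu$ we write $B(\mu,\mu)=\iint B\,d\mu\,d\mu$. The symbol $\succeq$ is the positive semi-definite order. Put
\[
s=\frac{d+3}2,\qquad\gamma=\frac{C_W}2,\qquad m=20(d+3).
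\]
From here on, except in Section \ref{s:abs} and in the proofs of Corollary \ref{c:main} and Theorem \ref{t:bayes},
\begin{equation}\label{e:stand}
h\le1\text{ is dyadic},\qquad P:=h^{-d}\le n^{3/4},\qquad\lambda:=P^{3/2}/n .
\end{equation}
In particular $h\ge1/n$.

For martingale differences in a Hilbert space and $p\ge2$, the Burkholder--Rosenthal inequality \cite{Pin} states that
\begin{equation}\label{e:ros}
\Big\|\sum_iX_i\Big\|_p\lesssim\Big\|\Big(\sum_i\E_{i-1}|X_i|^2\Big)^{1/2}\Big\|_p+\Big(\sum_i\|X_i\|_p^p\Big)^{1/p}\lesssim\Big(\sum_i\|X_i\|_p^2\Big)^{1/2},
\end{equation}
where $\E_{i-1}$ is the conditional expectation given the past. We also use the orthogonality of Hermite polynomials, and the inequality $\|T\|_4\le9\|T\|_2$ for polynomials of degree at most four in a Gaussian vector \cite{NP}.

Let $\vt=(\omega,t)$ be uniform on $S^{d-1}\times[-\sqrt d-1,\sqrt d+1]$, and put $\ph_\vt(x)=\sigma(\omega\cdot x+t)$. On the event $1\le|W|\le2$, a first-layer neuron $\sigma(W\cdot x+b)$ equals $|W|\ph_{(W,b)/|W|}$, and the density of $(W,b)/|W|$ is bounded below on the range of $\vt$. Hence
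\begin{equation}\label{e:ridge}
\E_\vt\Psi(\ph_\vt)\lesssim\E\Psi(\ph_1^{(1)})
\end{equation}
for every functional $\Psi\ge0$ that is homogeneous of degree $2$ or $4$.

\subsection{The covariance map}

The functions $g/2$ and $|g|/2$ sum to $\sigma(g)$ and are uncorrelated by parity. Therefore
\begin{equation}\label{e:mono}
\Phi(A)\succeq\tfrac\gamma2A .
\end{equation}
For $x\ne y$ write $r=|x-y|$ and $\omega=(y-x)/r$. Let $\Gamma_B$ be the $2\times2$ matrix of a symmetric kernel $B$ on the two measures $\delta_x$ and $(\delta_y-\delta_x)/r$. By symmetry of the Gaussian law,
\[
\Phi(A)(x,y)=C_b+\gamma A(x,y)+\gamma\E\big[|g(x)g(y)|1_{g(x)g(y)<0}\big].
\]
With $\zeta=(g(y)-g(x))/r$, the last event is $\{g(x)=-tr\zeta\text{ for some }0<t<1\}$. If $\Gamma_A$ is positive definite, it follows that
\begin{equation}\label{e:Phi}
\begin{gathered}
\Phi(A)(x,y)=C_b+\gamma A(x,y)+r^3\,\Xi(r,\Gamma_A),\\
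\Xi(r,\Gamma)=\gamma\int_0^1\!\!\int_\R t(1-t)|\zeta|^3\phi_\Gamma(-tr\zeta,\zeta)\,d\zeta\,dt,
\end{gathered}
\end{equation}
where $\phi_\Gamma$ is the density of $\cN(0,\Gamma)$. The function $\Xi$ is smooth in $r\in\R$ and in positive definite $\Gamma$. Since $\Phi(A)(x,x)=C_b+\gamma A(x,x)$, we also have
\begin{equation}\label{e:Gam}
\Gamma_{\Phi(A)}=\begin{pmatrix}C_b&0\\0&0\end{pmatrix}+\gamma\Gamma_A+\Xi(r,\Gamma_A)\begin{pmatrix}0&r^2\\r^2&-2r\end{pmatrix}.
\end{equation}
Now $\det\Gamma_{K^{(1)}}\ge C_bC_W/d$. By \eqref{e:mono} and \eqref{e:Gam}, each $\Gamma_{K^{(\ell)}}$ is a smooth positive definite function of $(x,r,\omega)\in\R^d\times[0,\infty)\times S^{d-1}$.

Let $D_\ell$ be the differential of the iterate $\Phi^{L-\ell}$ at $K^{(\ell+1)}$, computed separately for each pair $(x,y)$. It maps symmetric kernels to symmetric kernels. By \eqref{e:Phi} and \eqref{e:Gam},
\begin{equation}\label{e:D}
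D_\ell B(x,y)=\gamma^{L-\ell}B(x,y)+r^3\langle\xi_\ell,\Gamma_B\rangle=q_0B(x,y)+q_1B(x,x)+q_2B(y,y).
\end{equation}
Here $\xi_\ell$ is smooth in $(x,r,\omega)$, and each of $q_0-\gamma^{L-\ell}$, $q_1$, $q_2$ is $r$ times such a smooth function. Their derivatives of order $j$ in $(x,y)$ are thus $O(r^{1-j})$ on bounded sets.

\subsection{Sobolev norms and atoms}

Fix a sufficiently large constant $C_0=C_0(d)\ge\sqrt d$, and a ball $\cD$ containing the $C_0$-neighbourhood of $[0,1]^d$.

\begin{lemma}\label{l:sob}
If $\mu$ is supported in $\cD$ and $\ell\le L+1$, then $K^{(\ell)}(\mu,\mu)\lesssim\|\mu\|_{H^{-s}}^2$. If $\mu$ is supported in $[0,1]^d$, then $\|\mu\|^2_{H^{-s}}\lesssim K^{(2)}(\mu,\mu)\lesssim K(\mu,\mu)$.
\end{lemma}

\begin{defin}
An \emph{atom system of order $k$} is a finite family $\Lambda=(\Lambda_a)$ of functionals
\[
\Lambda_af=w_au_a^{-3/2}\int f\,d\nu_a
\]
with the following properties.
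\begin{itemize}
\item The scale $u_a\in[h,1]$ is dyadic.
\item The signed measure $\nu_a$ has total variation at most one. It is supported in the ball $B_a$ of radius $C_0u_a$ around a point $x_a\in[0,1]^d$.
\item If $u_a<1$, then $\nu_a$ annihilates polynomials of degree less than $k$.
\item The weights $w_a\ge0$ satisfy $\sum_{u_a=u,\,x_a\in Q}w_a^2\lesssim1$ for every cube $Q$ of side $u$.
\end{itemize}
\end{defin}

Note that $\sum_aw_a^2\lesssim P$. For a kernel $B$, let $\Lambda[B]$ be the matrix with entries $(\Lambda_a\otimes\Lambda_b)B$. We write $\Lambda'$ for the system
\[
\Lambda'_{a,\alpha}f=\Lambda_a\Big(\Big(\frac{\cdot-x_a}{C_0u_a}\Big)^\alpha f\Big),\qquad|\alpha|<m .
\]
It contains $\Lambda$ and has order $k-m+1$.

\begin{lemma}\label{l:atoms}
{\rm(a)} If $\Lambda$ has order $k>s$, then $\|\Lambda[K^{(\ell)}]\|_{op}\lesssim1$ for $\ell\le L+1$.

{\rm(b)} For an $h$-sparse design, the covariance $\Sigma$ of $G$ is invertible. There are an atom system $\Lambda$ of order $2m$ and a matrix $U$ with $\|U\|_{op}\lesssim1$ such that $\Sigma^{-1/2}(f(x_i))_i=U\Lambda f$ for all continuous $f$.
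\end{lemma}

\section{Hellinger distance between a Gaussian law and a conditionally Gaussian law}\label{s:abs}

\begin{proof}[Proof of Theorem \ref{t:abs}]
In this proof constants depend only on $\theta$. We may assume $\beta\le1$.

\emph{One step.} Let $Y$ be symmetric with $\hs Y\le1/4$. Let $\phi$ be the standard Gaussian density and $\mathbf H_j=(-1)^j\nabla^j\phi/\phi$. The density of $\cN(0,I+Y)$ with respect to $\cN(0,I)$ is
\[
\sum_{k\ge0}\frac{\langle Y^{\otimes k},\mathbf H_{2k}\rangle}{2^kk!},
\]
as one checks by comparing Laplace transforms. For any tensor $T$, the $L^2(\phi)$ norm of $\langle T,\mathbf H_{2k}\rangle$ is at most $\sqrt{(2k)!}\,\hs T\le2^kk!\,\hs T$. Moreover $d_H$ is at most the $L^2(\phi)$ distance of the density from $1$. For random $Y$, the mixture of the laws $\cN(0,I+Y)$ is therefore within Hellinger distance
\[
\sum_{k\ge1}\hs{\E Y^{\otimes k}}\le\hs{\E Y}+\hs{\E\,Y\otimes Y}+2\E\hs Y^3
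\]
of $\cN(0,I)$. Now let $S$ be deterministic with $\lambda_{\min}(S)\ge\theta/2$, and let $\hs X\le\theta/8$. Taking $Y=S^{-1/2}XS^{-1/2}$ gives
\begin{equation}\label{e:step}
d_H\big(\E\,\cN(0,S+X),\cN(0,S)\big)\lesssim\hs{\E X}+\hs{\E\,X\otimes X}+\E\hs X^3 .
\end{equation}

\emph{Telescoping.} Put $S_i=I+\sum_{j\le i}X_j$. Define $\tilde S_0=I$ and $\tilde S_i=\tilde S_{i-1}+\tilde X_i$, where
\[
\tilde X_i=X_i\,1\{\hs{X_i}\le\theta/8\}\,1\{\lambda_{\min}(\tilde S_{i-1})\ge\theta/2\}.
\]
Every $\tilde S_i$ is positive definite. Since $\E_{i-1}X_i=0$, we have $\hs{\E_{i-1}\tilde X_i}\lesssim\E_{i-1}\hs{X_i}^3$. Also $0\preceq\E_{i-1}\tilde X_i\otimes\tilde X_i\preceq\mathcal C_i$, and the Hilbert--Schmidt norm is monotone on positive operators. Apply \eqref{e:step} conditionally on $\mathcal G_{i-1}$, average by the joint convexity of $d_H^2$, and sum over $i$. This yields
\[
d_H\big(\E\,\cN(0,\tilde S_{i_*}),\cN(0,I)\big)\lesssim\alpha+\beta .
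\]

\emph{Removing the truncation.} Let $E$ be the event that $\hs R\le\theta/8$, and that $\hs{X_i}\le\theta/8$ and $\lambda_{\min}(S_i)\ge\theta/2$ for all $i$. On $E$ we have $A=\tilde S_{i_*}+R$. By \eqref{e:step} with a deterministic increment, and by convexity,
\[
d_H^2\big(F,\E\,\cN(0,\tilde S_{i_*})\big)\lesssim\E\hs R^2+\PP(E^c).
\]
The function $\psi(S)=(\theta-\lambda_{\min}(S))_+$ is convex, so $\psi(S_i)^2$ is a submartingale. Since $A\succeq0$, we have $\psi(S_{i_*})\le\theta1\{\lambda_{\min}(A)<\theta\}+\hs R$. Doob's and Markov's inequalities give
\[
\PP(E^c)\lesssim\beta+\E\hs R^2+\PP(\lambda_{\min}(A)<\theta).\qedhere
\]
\end{proof}

\section{Upper bounds on the distance between a network and its limit}\label{s:up}

Let
\[
M^{(\ell)}=A^{(\ell+1)}-\Phi(A^{(\ell)})
\]
be the fluctuation created by hidden layer $\ell$. The proof rests on three lemmas, which hold for every depth and are proved in the Appendix. In them, $\ph=\ph_1^{(\ell)}$ with $1\le\ell\le L$. We write $\osc(f,B)$ for the distance from $f$ to the affine functions in the supremum norm on $B$.

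\begin{lemma}[Regularity of a neuron]\label{l:neuron}
Let $x,x',y\in\cD$.
\begin{enumerate}
\item[\rm(a)] The matrix $\mathbf M=(\partial_x^\alpha\partial_y^\beta M^{(\ell)})_{|\alpha|,|\beta|\le1}$ satisfies
\[
\|\mathbf M(x,y)\|_p\lesssim n^{-1/2},\qquad\|\mathbf M(x,y)-\mathbf M(x',y)\|_p\lesssim n^{-1/2}(|x-x'|+h)^{1/2}.
\]
\item[\rm(b)] There is a random $\cH\ge1$ with $\|\cH\|_p\lesssim1$ such that $|\ph|\le\cH$ and $|\ph(x)-\ph(y)|\le\cH(|x-y|+h)$ throughout $\cD$.
\item[\rm(c)] For every atom system, $\mathcal O=\sum_aw_a^2\big(\cH^2+u_a^{-3}\osc(\ph,B_a)^2\big)$ satisfies $\|\mathcal O\|_p\lesssim P$. In particular $\|\Lambda\ph\|_p\lesssim\sqrt P$ if the order is at least two.
\end{enumerate}
\end{lemma}

\begin{lemma}[Linearization]\label{l:lin}
Write $A^{(L+1)}-K=\sum_{\ell=1}^LD_\ell M^{(\ell)}+\mathcal R$. Then $\|\Lambda[\mathcal R]\|_p\lesssim\lambda$ for every atom system of order at least two.
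\end{lemma}

\begin{lemma}[Propagation of a neuron]\label{l:dec}
Let $\Lambda$ have order at least $m+1$, and let $V=\Lambda'\ph$. Then
\[
\Lambda[D_\ell(\ph\otimes\ph)]=\mathcal T(VV^T)+\mathcal E,
\]
where $\mathcal T$ is a deterministic linear map of norm $O(1)$ between Hilbert--Schmidt spaces, and $\|\mathcal E\|_p\lesssim P^{3/4}$.
\end{lemma}

Enumerate the hidden neurons $i=(\ell,k)$ layer by layer, and let $\mathcal G_i$ be generated by the incoming weights and biases of the first $i$ neurons. Put
\[
\mathcal X_i=\Lambda\big[D_\ell(\ph_k^{(\ell)}\otimes\ph_k^{(\ell)})\big],\qquad X_i=\frac{C_W}{n_\ell}\big(\mathcal X_i-\E[\mathcal X_i|\mathcal F_{\ell-1}]\big),\qquad R=\Lambda[\mathcal R].
\]
The $X_i$ are martingale differences, and
\begin{equation}\label{e:Delta}
\Delta:=\Lambda[A^{(L+1)}-K]=\sum_iX_i+R .
\end{equation}
If $\Lambda$ has order at least $m+1$, the three lemmas and \eqref{e:ros} give
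\begin{equation}\label{e:mom}
\|X_i\|_p\lesssim P/n_\ell,\qquad\|R\|_p\lesssim\lambda,\qquad\|\Delta\|_p\lesssim P/\sqrt n .
\end{equation}
Bounding $\mathcal C_i=\E_{i-1}X_i\otimes X_i$ by its trace would give $P^2/n_\ell^2$. The next statement gains a factor $\sqrt P$.

\begin{prop}\label{p:cov}
Let $\Lambda$ have order $2m$, let $V=\Lambda'\ph_1^{(\ell)}$, and put $\mathbf N=\E[\,|V|^2VV^T|\mathcal F_{\ell-1}]$. Then $\|\mathbf N\|_p\lesssim P^{3/2}$, and $\|\mathcal C_i\|_p\lesssim P^{3/2}/n_\ell^2$ for $i=(\ell,k)$.
\end{prop}

\begin{proof}
Write $\E'=\E[\,\cdot\,|\mathcal F_{\ell-1}]$ and $\Delta'=\E'\Lambda'[A^{(\ell+1)}-K^{(\ell+1)}]$. Applying \eqref{e:mom} to $\Lambda'$ at depth $\ell$ gives $\|\Delta'\|_p\lesssim P/\sqrt n$. By Lemma \ref{l:atoms}(a),
\[
C_W\E'VV^T\preceq\Lambda'[\Phi(A^{(\ell)})]\preceq CI+\Delta'.
\]
Let $S_t=\E'[1\{|V|^2>Pt\}VV^T]$, so that $\mathbf N=P\int_0^\infty S_t\,dt$. Since $0\preceq S_t\preceq\E'VV^T$,
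\[
\hs{S_t}^2\le\langle S_t,\E'VV^T\rangle\lesssim\tr S_t+\hs{S_t}\hs{\Delta'} .
\]
Together with $\hs{S_t}\le\tr S_t$, this implies
\[
\hs{S_t}\lesssim(\tr S_t)^{1/2}+\hs{\Delta'}^{3/4}(\tr S_t)^{1/4}.
\]
Now $\tr S_t\le P(1+t)^{-8}\,\E'(1+|V|^2/P)^9$, and the last factor has bounded moments by Lemma \ref{l:neuron}(c). Hence
\[
\|S_t\|_p\lesssim(\sqrt P+Pn^{-3/8})(1+t)^{-2}\lesssim\sqrt P\,(1+t)^{-2}
\]
by \eqref{e:stand}. This proves the first bound.

If $\tilde V$ is a conditionally independent copy of $V$, then
\[
\hs{\E'(VV^T\otimes VV^T)}^2=\E'\langle V,\tilde V\rangle^4\le\E'|V|^2|\tilde V|^2\langle V,\tilde V\rangle^2=\hs{\mathbf N}^2 .
\]
Centering decreases a second moment operator, and $(a+b)\otimes(a+b)\preceq2a\otimes a+2b\otimes b$. Lemma \ref{l:dec} therefore gives $n_\ell^2\hs{\mathcal C_i}\lesssim\hs{\mathbf N}+\E'\hs{\mathcal E}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
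Decrease $h$ by at most a factor two to make it dyadic. We may assume $\lambda\le1$, so \eqref{e:stand} holds. Take $\Lambda$ and $U$ from Lemma \ref{l:atoms}(b). By linearity and uniform approximation, every continuous kernel $B$ satisfies
\[
\widehat B:=\Sigma^{-1/2}(B(x_i,x_j))_{ij}\Sigma^{-1/2}=U\Lambda[B]U^T.
\]
Thus $\Sigma^{-1/2}F$ has conditional covariance $A=I+U\Delta U^T$. We apply Theorem \ref{t:abs} with the decomposition \eqref{e:Delta}. By \eqref{e:mom} and Proposition \ref{p:cov},
\[
\alpha\lesssim\lambda,\qquad\beta\lesssim P^3/n^2=\lambda^2,\qquad\|URU^T\|_2\lesssim\lambda .
\]

It remains to bound $\lambda_{\min}(A)$. Iterating \eqref{e:mono} gives
\[
A^{(L+1)}\succeq(\gamma/2)^{L-1}K^{(2)}+\sum_\ell(\gamma/2)^{L-\ell}M^{(\ell)}.
\]
By Lemma \ref{l:sob}, there is a constant $\theta>0$ with $\lambda_{\min}(A)\ge2\theta-C\sum_\ell\|\widehat M^{(\ell)}\|_{op}$. For i.i.d.\ centered symmetric matrices $Y_1,\dots,Y_k$, expanding the fourth power and using $\tr(Y_1Y_2)^2\le\tr Y_1^2Y_2^2$ gives
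\[
\E\tr\Big(\sum_jY_j\Big)^4\le3k^2\hs{\E Y_1^2}^2+k\,\E\tr Y_1^4 .
\]
We use this conditionally on $\mathcal F_{\ell-1}$, with $Y_1=vv^T-\E'vv^T$ and $v=U\Lambda\ph_1^{(\ell)}$. Here $v$ is the image of $V$ under a bounded map and $\E'Y_1^2\preceq\E'|v|^2vv^T$. Hence
\[
\E\|\widehat M^{(\ell)}\|_{op}^4\lesssim n^{-2}\E\hs{\mathbf N}^2+n^{-3}\E|V|^8\lesssim\lambda^2 .
\]
So $\PP(\lambda_{\min}(A)<\theta)\lesssim\lambda^2$, and Theorem \ref{t:abs} gives $d_H(F,G)\lesssim\lambda$.
\end{proof}

\section{Lower bounds on the distance between a network and its limit}\label{s:low}

We are free to increase $h$, so we may take it dyadic and as small as needed. For part (ii), first replace $h$ by $\max\{h,n^{-2/(3d)}\}$; it then suffices to prove $d_{TV}\gtrsim\lambda$ when $\lambda\le1$. For part (iii), first replace $h$ by $\max\{h,n^{-7/(10d)}\}$; then $\lambda\to\infty$ and $\lambda^2=o(P)$. In both cases \eqref{e:stand} holds.

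\subsection{Reduction of the data}

Partition $[0,1)^d$ into cells $Q$ of side $h$. By adding independent noise and discarding observations, we can arrange that $\sum_{x_i\in Q}\tau_i^{-2}=h^{-3}$ in each cell and that no other input remains. This does not increase $d_{TV}$. The new design is $ch$-sparse, so its Hellinger distance is $O(\lambda)$ by part (i).

Averaging the observations in $Q$ with weights $h^3\tau_i^{-2}$ produces $\int f\,d\mu_Q+h^{3/2}\varepsilon_Q$. Here $f$ is the observed field, $\mu_Q$ is a probability measure on $Q$, and the $\varepsilon_Q$ are independent standard Gaussians.

Group the cells into cubic blocks of side $m_0h$, where $m_0=m_0(d)$ is a large power of two. In each block, choose an orthonormal basis $(t_a)$ of the vectors orthogonal to $(\int\pi\,d\mu_Q)_Q$ for all polynomials $\pi$ of degree less than $2m$. Then
\[
\Lambda_af=h^{-3/2}\sum_Qt_{a,Q}\int f\,d\mu_Q
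\]
defines an atom system of order $2m$. From the data we can compute $Z=\Lambda f+\varepsilon$, with $\varepsilon$ standard Gaussian. Under the limit, $Z\sim\cN(0,S)$ with $S=I+\Lambda[K]$, and $\|S\|_{op}\lesssim1$. Under the network, $Z$ has conditional covariance $S+\Delta$.

\subsection{Test directions}

Put $v_\vt=P^{-1/2}\Lambda\ph_\vt$. Only the $O(h^{1-d})$ blocks that meet the kink hyperplane of $\ph_\vt$ contribute to $|\Lambda\ph_\vt|^2$, and each contributes $O(1/h)$. So $|v_\vt|\lesssim1$. By \eqref{e:ridge} and Lemma \ref{l:atoms}(a), $\E_\vt v_\vt v_\vt^T\preceq(C/P)I$. Write $v=v_\vt$ and $v'=v_{\vt'}$, with $\vt'$ an independent copy of $\vt$. For every symmetric matrix $B$ it follows that
\begin{equation}\label{e:vv}
\E_\vt(v^TBv)^2\lesssim\frac{\hs B^2}P,\qquad\E_{\vt,\vt'}(v^TBv')^j\lesssim\frac{\hs B^j}{P^2}\quad(j=2,4),
\end{equation}
and also $\E_{\vt,\vt'}(v^TSv')^4\lesssim1/P$.

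\begin{lemma}\label{l:first}
If $h$ is small enough, each first-layer neuron satisfies $\E\,\E_\vt(v^TX_iv)^2\gtrsim P/n_1^2$.
\end{lemma}

\begin{proof}
Rescale a block to the unit cube, and consider a ridge function $\ph$ of slope one whose hyperplane passes within $1/4$ of the centre. By compactness, $\|\ph-\pi\|_{L^2}\ge c_1>0$ for all polynomials $\pi$ of degree less than $2m$. Norms on polynomials are equivalent, so $\mathrm{Lip}(\ph-\pi)\lesssim\|\ph-\pi\|_{L^2}$. Replacing $\ph-\pi$ by its $\mu_Q$-average on each cell changes it by at most $\sqrt d\,\mathrm{Lip}(\ph-\pi)/m_0$. For large $m_0$, the resulting step function has $L^2$ norm at least $c_1/2$.

Undoing the scaling, such a block contributes at least $c/h$ to $|\Lambda\ph_\vt|^2$. Each block is in this position with probability at least $ch$, so $\E_\vt|v_\vt|^2\gtrsim1$. Since $|v_\vt|\lesssim1$, we have $|v_\vt|\ge c$ on a set of $\vt$ of probability at least $c$.

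Fix such a $\vt$, and regard $e=\sum_a(v_\vt)_a\Lambda_a$ as a signed measure. Its total variation is $O(\sqrt P/h)$. It has mass zero on each block and is supported within $O(h)$ of the hyperplane. Moreover $\int\ph_\vt\,de=\sqrt P|v_\vt|^2$. If $|\vt'-\vt|\le c'h$ with $c'$ small, then $\int\ph_{\vt'}\,de\gtrsim\sqrt P$, and $\ph_{\vt'}=O(h)$ on the support of $e$.

We now use \eqref{e:D} for $D_1$. Since $q_1,q_2$ are Lipschitz and $e$ has mass zero on each block, their terms contribute $O(h\cdot h^2\cdot P/h^2)=O(hP)$ to $D_1(\ph_{\vt'}\otimes\ph_{\vt'})(e,e)$. Differentiating $\Phi$ in the off-diagonal entry gives
\[
q_0(x,y)=\prod_{\ell=2}^LC_W\,\PP\big(g^{(\ell)}(x)>0,\ g^{(\ell)}(y)>0\big),
\]
where $g^{(\ell)}$ has covariance $K^{(\ell)}$. Each probability equals $1/4$ plus a covariance kernel. By the Schur product theorem, $q_0\succeq(C_W/4)^{L-1}$ as kernels. For small $h$ we conclude that
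\[
D_1(\ph_{\vt'}\otimes\ph_{\vt'})(e,e)\gtrsim P .
\]
The admissible $\vt'$ have probability at least $ch^d=c/P$. By \eqref{e:ridge}, $\E\,\E_\vt(v^T\mathcal X_iv)^2\gtrsim P$.

Finally, a first-layer neuron vanishes on $[0,1]^d$ with a fixed positive probability. Every real random variable satisfies $\Var Y\ge\PP(Y=0)\,\E Y^2$, so centering costs only a constant.
\end{proof}

\subsection{The test statistic}

Let $H_2(x;t)=x^2-t$ and $H_4(x;t)=x^4-6tx^2+3t^2$. Define
\[
T=\E_\vt H_4(v^TZ;v^TSv),\qquad\mathfrak m=\E_\vt(v^T\Delta v)^2,\qquad\mathfrak q=\E_{\vt,\vt'}\big(v^T(S+\Delta)v'\big)^4 .
\]
We have $H_4(x;t)=H_4(x;t+\delta)+6\delta H_2(x;t+\delta)+3\delta^2$. Hermite orthogonality and the Cauchy--Schwarz inequality then give, under the network,
\begin{equation}\label{e:T}
\E[T|\Delta]=3\mathfrak m,\qquad\Var(T|\Delta)\le24\mathfrak q+72\,\mathfrak m\sqrt{\mathfrak q}.
\end{equation}
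Under the limit, $\E T=0$ and $\E T^2\lesssim1/P$.

Let $\eta_i$ be the function $\vt\mapsto v^TX_iv$. These are martingale differences in $L^2(d\vt)$, whose norm we denote by $|\cdot|$. By \eqref{e:mom} and \eqref{e:vv},
\begin{equation}\label{e:m}
\mathfrak m\ge\frac12\Big|\sum_i\eta_i\Big|^2-\E_\vt(v^TRv)^2,\qquad\E\,\E_\vt(v^TRv)^2\lesssim\frac{\lambda^2}P=\Big(\frac Pn\Big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $\lambda\le1$ and $T'=\sqrt P\,T$. Let $p_F,p_G$ be the two densities of $Z$. By \eqref{e:m} and Lemma \ref{l:first}, $\E\mathfrak m\gtrsim P/n$ for large $n$. Thus $\int T'(p_F-p_G)\ge c\lambda$.

By \eqref{e:mom} and \eqref{e:vv}, $\|\mathfrak m\|_p\lesssim P/n\le P^{-1/2}$ and $\|\mathfrak q\|_p\lesssim1/P$. Comparing the fourth and second moments conditionally on $\Delta$ shows that $\E T'^4\lesssim1$ under both laws. For $t>0$ we have $|T'|\le t+T'^2/t$, so the Cauchy--Schwarz inequality gives
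\[
c\lambda\le2t\,d_{TV}(p_F,p_G)+\frac{d_H(p_F,p_G)}t\Big(2\int T'^4(p_F+p_G)\Big)^{1/2}\le2t\,d_{TV}(F,G)+\frac{C\lambda}t .
\]
Take $t=2C/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
Note that $1/P$, $\lambda/n$ and $\lambda^4/P^2$ are all $o(P^2/n^2)$.

We first show that $\mathfrak m\ge cP/n$ with probability tending to one. Expand
\[
\Big|\sum_i\eta_i\Big|^2=\sum_i|\eta_i|^2+2\sum_j\Big\langle\sum_{i<j}\eta_i,\eta_j\Big\rangle .
\]
The first-layer terms $|\eta_i|^2$ are i.i.d., with mean at least $cP/n^2$ and $L^2$ norm $O(P/n^2)$. By Chebyshev's inequality their sum is at least $c'P/n$ with probability tending to one. The second sum is a martingale. Its $j$-th increment is $\langle B_j,X_j\rangle$, where $B_j$ is predictable and, by \eqref{e:vv}, $\hs{B_j}\lesssim P^{-1}\hs{\sum_{i<j}X_i}$. Its variance is at most
\[
\sum_j\E\big[\hs{\mathcal C_j}\hs{B_j}^2\big]\lesssim\lambda/n=o(P^2/n^2)
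\]
by Proposition \ref{p:cov}. The claim follows from \eqref{e:m}.

Next we show that $\E\mathfrak q=o(P^2/n^2)$. The contributions of $S$ and $R$ are $O(1/P)$ and $O(\lambda^4/P^2)$. For the martingale part put $y_i=v^TX_iv'$. Then
\[
\sup_{\vt,\vt'}\sum_i\E_{i-1}y_i^2\lesssim\sum_i\hs{\mathcal C_i},\qquad\E_{\vt,\vt'}\sum_i\E_{i-1}y_i^2\lesssim P^{-2}\sum_i\E_{i-1}\hs{X_i}^2 .
\]
The right-hand sides have $L^2$ norms $O(\lambda)$ and $O(1/n)$. By \eqref{e:ros} with $p=4$ and \eqref{e:vv},
\[
\E\,\E_{\vt,\vt'}\Big(\sum_iy_i\Big)^4\lesssim\frac\lambda n+\frac{P^2}{n^3}=o(P^2/n^2).
\]

By \eqref{e:T}, under the network $T\ge\mathfrak m\ge cP/n$ with probability tending to one. Under the limit, the event $T\ge cP/n$ has probability $O(\lambda^{-2})$.
\end{proof}

\section{Appendix}

\subsection{Proofs of Corollary \ref{c:main} and Theorem \ref{t:bayes}}

For the corollary, put $h=P^{-1/d}=\max\{N^{-1/d},(\tau^2/N)^{1/(d+3)}\}$. If the first term is the larger, the design is $ch$-sparse with $I_1=\emptyset$. Otherwise a cube of side $h$ contains $O(Nh^d)=O(\tau^2h^{-3})$ inputs, and the design is $ch$-sparse with $I_0=\emptyset$. In both cases a cube of side $2\kappa h$ in $[0,1]^d$ contains at least $Nh^d\ge\tau^2h^{-3}$ inputs, so the design is $2\kappa h$-dense. Apply Theorem \ref{t:main}.

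For Theorem \ref{t:bayes}(i), let $\delta$ be the total variation distance between the two joint laws of labels and test values. Theorem \ref{t:main}(i) bounds $\delta$, and the first integral is at most $2\delta$. The law $p_\infty(y)\,dy\,\Pi_n(\cdot|y)$ is within $\delta$ of the joint law of the network, hence within $2\delta$ of the Gaussian joint law. This last distance is the second integral for $p=p_\infty$. The case $p=p_n$ is symmetric.

For part (ii), let $h=N^{-1/(d+3)}$. By Chernoff's bound, with probability tending to one every cell of a grid of mesh comparable to $h$ contains $\asymp Nh^d=h^{-3}$ inputs. On this event the training design is $Ch$-dense, and its union with the test set is $ch$-sparse. Since $h^{-3d/2}=N^{3d/(2d+6)}$, the claims follow from part (i) and Theorem \ref{t:main}(ii)--(iii). \qed

\subsection{Proof of Lemma \ref{l:sob}}

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By \eqref{e:Phi}, $K^{(\ell)}$ is a polynomial plus $r^3$ times a smooth function of $(x,r,\omega)$. The polynomial clearly satisfies the upper bound. Multiply the other term by a smooth cutoff equal to one on $\cD\times\cD$, and write the result as $k(x,y-x)$. Then $|\partial_x^\alpha\partial_t^\beta k(x,t)|\lesssim|t|^{3-|\beta|}$.

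In a smooth dyadic decomposition, the piece with $|t|\asymp\rho$ has Fourier transform $O(\rho^{d+3}\langle\eta\rangle^{-j}\langle\rho\xi\rangle^{-j})$ for every $j$. Summing over $\rho$ gives $|\hat k(\eta,\xi)|\lesssim\langle\eta\rangle^{-j}\langle\xi\rangle^{-2s}$. Using $\langle\xi\rangle^{-s}\lesssim\langle\eta\rangle^s\langle\xi-\eta\rangle^{-s}$ and the Cauchy--Schwarz inequality in $\xi$, we get
\[
\iint|\hat k(\eta,\xi)|\,|\hat\mu(\xi-\eta)|\,|\hat\mu(\xi)|\,d\xi\,d\eta\lesssim\|\mu\|^2_{H^{-s}} .
\]
This proves the upper bound.

For the lower bound, let $g_\omega(t)=\int\sigma(\omega\cdot x+t)\,d\mu(x)$. Its second derivative is the image of $\mu$ under $x\mapsto-\omega\cdot x$, which is supported in $[-\sqrt d,\sqrt d]$. Inserting a cutoff and integrating by parts twice gives
\[
\int_\R|\hat\mu(\rho\omega)|^2\langle\rho\rangle^{-4}d\rho\asymp\|g_\omega''\|_{H^{-2}}^2\lesssim\int_{|t|\le\sqrt d+1}g_\omega(t)^2\,dt .
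\]
Integrate over $\omega$ and use $\langle\xi\rangle^{-4}|\xi|^{1-d}\ge\langle\xi\rangle^{-2s}$. We obtain $\|\mu\|_{H^{-s}}^2\lesssim\E_\vt(\int\ph_\vt\,d\mu)^2$. Now apply \eqref{e:ridge} and \eqref{e:mono}. \qed

\subsection{Proof of Lemma \ref{l:atoms}}

(a) By Lemma \ref{l:sob} and duality, it suffices to show $|\Lambda f|\lesssim\|f\|_{H^s}$. Let $f=\sum_{j\ge0}f_j$ be a Littlewood--Paley decomposition. The Plancherel--P\'olya inequality for band-limited functions gives, for each $i\ge0$,
\[
\sum_{u_a=u}w_a^2\sup_{B_a}|\nabla^if_j|^2\lesssim\max\{u^{-d},2^{jd}\}\,2^{2ij}\|f_j\|_{L^2}^2 .
\]
Use Taylor's formula and $i=k$ when $2^ju<1$, and use $i=0$ otherwise. Then
\[
\Big(\sum_{u_a=u}|\Lambda_af_j|^2\Big)^{1/2}\lesssim\min\{(2^ju)^{k-s},(2^ju)^{-3/2}\}\,2^{js}\|f_j\|_{L^2}.
\]
Young's inequality for sequences completes the proof.

(b) Take a compactly supported orthonormal wavelet basis of class $C^{2m}$ with $2m$ vanishing moments. We use two standard facts \cite{Meyer}. First, $\|\sum t_a\psi_a\|_{H^s}^2\lesssim\sum u_a^{-2s}t_a^2$, where $u_a$ is the scale of $\psi_a$. Second, the projection on the approximation space at scale $h$ reproduces polynomials of degree less than $2m$, and its kernel is $O(h^{-d})$ and supported in $|x-y|\lesssim h$.

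Let $f_h=\sum_a\langle f,\psi_a\rangle\psi_a$ be the part of this projection formed by the basis functions whose supports meet $[0,1]^d$. Let $\Lambda$ consist of the functionals
\[
u_a^{-s}\langle f,\psi_a\rangle,\qquad h^{-3/2}(f-f_h)(x_i)\quad(i\in I_0),\qquad\tau_i^{-1}(f-f_h)(x_i)\quad(i\in I_1).
\]
The design is $h$-sparse, so this is an atom system of order $2m$.

Let $\chi$ be smooth, supported in the open ball of radius $1/2$, with $\chi(0)=1$. Set
\[
g=f_h+\sum_{i\in I_0}(f-f_h)(x_i)\,\chi\big((\cdot-x_i)/h\big).
\]
The bumps have disjoint supports. A combination of them with coefficients $t_i$ therefore has squared $H^s$ norm $O(h^{d-2s}\sum t_i^2)$, directly for integer orders and then by interpolation. Since $d-2s=-3$, we get $\|g\|_{H^s}\lesssim|\Lambda f|$. Also $g=f$ at the points of $I_0$, and sparseness gives $\sum_{i\in I_1}\tau_i^{-2}(f-g)(x_i)^2\lesssim|\Lambda f|^2$. By Lemma \ref{l:sob}, for $c\in\R^N$,
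\[
\Big|\sum_ic_if(x_i)\Big|\lesssim|\Lambda f|\Big(\Big\|\sum_ic_i\delta_{x_i}\Big\|_{H^{-s}}^2+\sum_i\tau_i^2c_i^2\Big)^{1/2}\lesssim|\Lambda f|\,(c^T\Sigma c)^{1/2}.
\]
The middle bracket vanishes only for $c=0$, so $\Sigma$ is invertible. We have shown $|\Sigma^{-1/2}(f(x_i))_i|\lesssim|\Lambda f|$, which defines $U$ on the range of $\Lambda$. Extend it by zero. \qed

\subsection{Proof of Lemma \ref{l:neuron}}

Let $z=z_1^{(\ell)}$, $\bz=(z,\nabla z)$ and $\bph=1_{z>0}\,\bz$. Gradients are computed by the chain rule with $\sigma'=1_{(0,\infty)}$; with this convention the fundamental theorem of calculus holds along every segment. Write $\E'=\E[\,\cdot\,|\mathcal F_{\ell-1}]$. The estimates below hold on any fixed bounded set.

\emph{Proof of (a).} If $(Z,U,V)$ is centered Gaussian, with $Z,V$ real and $\Var Z\ge C_b$, then
\begin{equation}\label{e:small}
\E\big[|U|^q1_{|Z|\le|V|}\big]\lesssim\|U\|_2^q\|V\|_2 .
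\end{equation}
This is trivial when $\Var V\ge C_b/4$. Otherwise regress $U,V$ on $Z$, with residuals $U',V'$. The event implies $|Z|\le2|V'|$, and we integrate over $Z$, which has a bounded density and is independent of $(U',V')$.

Put $t=|x-x'|+h\ge1/n$. We prove by induction on $\ell$ that
\begin{equation}\label{e:incr}
\big\|\E'|\bz(x)|^2\big\|_p\lesssim1,\qquad\big\|\E'|\bz(x)-\bz(x')|^2\big\|_p\lesssim t .
\end{equation}
Both bounds are clear for $\ell=1$, and the first propagates because $|\bph|\le|\bz|$. Integrating along a segment, it gives $\|\E'(z(x)-z(x'))^2\|_p\lesssim t^2$. Moreover
\[
|\bph(x)-\bph(x')|\le|\bz(x)-\bz(x')|+|\bz(x)|\,1_{|z(x)|\le|z(x)-z(x')|}.
\]
By \eqref{e:small} and \eqref{e:incr}, for $q\ge2$ and $q'\ge0$,
\[
\big\|\E'|\bph(x)-\bph(x')|^q|\bph(y)|^{q'}\big\|_p\lesssim t .
\]
Let $\xi$ be either $|\bph(x)-\bph(x')|^2$ or $(\bph(x)-\bph(x'))\bph(y)^T$. By \eqref{e:ros}, the average of $\xi-\E'\xi$ over the layer has $L^p$ norm at most a constant times
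\[
n^{-1/2}t^{1/2}+n^{-1+1/p}t^{1/p}\lesssim(t/n)^{1/2}\le t\qquad(p\ge2).
\]
The first choice of $\xi$ gives \eqref{e:incr} at layer $\ell+1$. The second gives the increment bound in (a). The bound on $\mathbf M(x,y)$ follows directly from \eqref{e:ros}.

\emph{Proof of (b).} By \eqref{e:incr}, $\|\nabla z(x)-\nabla z(x')\|_p\lesssim t^{1/2}$. Morrey's inequality with $p>d$ then gives
\begin{equation}\label{e:osc}
\|\osc(z,B)\|_p\lesssim\rho^{3/2}\quad\text{for a ball $B$ of radius }\rho\ge h .
\end{equation}
It also shows that $\sup|z|$ has bounded moments.

Fix a small $\eta>0$ and put $\alpha=1/2-\eta$. A union bound over $O(\rho^{-d})$ balls at each dyadic radius shows that the supremum of $\rho^{-1-\alpha}\osc(z,B)$ over all these balls has bounded moments. Let $z_\rho$ be the convolution of $z$ with a smooth, even, compactly supported mollifier at scale $\rho\in[h,1]$. Subtracting affine approximations bounds
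\[
\rho^{-1-\alpha}|z-z_\rho|,\qquad\rho^{-\alpha}|\nabla z_\rho-\nabla z_{2\rho}|,\qquad\rho^{1-\alpha}|\nabla^2z_\rho|
\]
by a constant times that supremum. Summing over dyadic scales, we find $\cH\ge1$ with bounded moments such that, for every dyadic $u\in[h,1]$ and $f=z_u$,
\begin{equation}\label{e:moll}
|z|,|\nabla f|\le\cH,\qquad|z-f|\le\tfrac12\cH u^{1+\alpha},\qquad|\nabla f(x)-\nabla f(y)|\le\cH|x-y|^\alpha .
\end{equation}
Taking $u=h$ proves (b).

\emph{Proof of (c).} Fix $p$ and a scale $u$. It suffices to bound the $L^p$ norm of $\sum_{u_a=u}w_a^2u^{-3}\osc(\ph,B_a)^2$ by $Cu^{-d}$. We use \eqref{e:moll} with $\eta<1/(4p)$.

If $z$ has no zero in $B_a$, then $\osc(\ph,B_a)\le\osc(z,B_a)$, and \eqref{e:osc} handles these terms. For the others, put $g=|\nabla f|+\cH u^\alpha$. If $z$ vanishes somewhere in $B_a$, then $\osc(\ph,B_a)\le\sup_{B_a}|z|\lesssim ug(x)$ for all $x\in B_a$. In particular $B_a$ lies in
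\[
\mathcal Z=\{x\in\cD:|f(x)|\le Cug(x)\}.
\]
These terms therefore sum to at most $Cu^{-d}\cdot u^{-1}\int_{\mathcal Z}g^2$.

For $x\in\mathcal Z$, let $\rho=\max\{u,(|\nabla f(x)|/2\cH)^{1/\alpha}\}\le1$ and $B=B(x,\rho)$. On $B$ we have $g\lesssim\cH\rho^\alpha$ and $|z|\lesssim\cH\rho$. We claim that $|\mathcal Z\cap B|\lesssim u\rho^{d-1}$. This is trivial if $\rho=u$. Otherwise the derivative of $f$ in the direction of $\nabla f(x)$ is at least $\cH\rho^\alpha$ throughout $B$, while $|f|\lesssim u\cH\rho^\alpha$ on $\mathcal Z\cap B$. Each line in that direction thus meets $\mathcal Z\cap B$ in length $O(u)$, which proves the claim. Consequently
\[
u^{-1}\int_{\mathcal Z\cap B}g^2\lesssim\cH^2\rho^{d-2\eta}\lesssim\cH^{2+2\eta}\int_{B(x,\rho/5)}|z|^{-2\eta}.
\]
By Vitali's lemma, $\mathcal Z$ is covered by balls $B(x,\rho)$ for which the balls $B(x,\rho/5)$ are disjoint. Hence $u^{-1}\int_{\mathcal Z}g^2\lesssim\cH^{2+2\eta}\int|z|^{-2\eta}$, the integral being over the $1$-neighbourhood of $\cD$. Because of the bias, $z(x)$ has density at most $(2\pi C_b)^{-1/2}$, so $\E|z(x)|^{-4\eta p}\lesssim1$. H\"older's inequality finishes the proof. \qed

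\subsection{Proof of Lemma \ref{l:lin}}

We have $\mathcal R(x,x)=0$. Fix $x\ne y$ in $\cD$ and put $\boldsymbol\Gamma=(\Gamma_{M^{(\ell)}})_{\ell\le L}$. By \eqref{e:Gam} and compactness, there is a constant $\eta_0>0$ such that, for $|\boldsymbol\Gamma|\le3\eta_0$, all the $\Gamma_{A^{(\ell)}}$ are positive definite and smooth in $(x,r,\omega,\boldsymbol\Gamma)$. In that range, iterating \eqref{e:Phi} gives
\[
A^{(L+1)}-K=\sum_\ell\gamma^{L-\ell}M^{(\ell)}+r^3\Theta(x,r,\omega,\boldsymbol\Gamma),
\]
with $\Theta$ smooth and zero at $\boldsymbol\Gamma=0$. The part of the right-hand side that is linear in the $M^{(\ell)}$ is $\sum_\ell D_\ell M^{(\ell)}$.

Subtract from $\Theta$ its linear part, and multiply by a smooth cutoff that equals one for $|\boldsymbol\Gamma|\le\eta_0$ and zero for $|\boldsymbol\Gamma|\ge2\eta_0$. Call the result $\tilde\Theta$, and put $\mathcal R_1=r^3\tilde\Theta$. The difference $\mathcal R-\mathcal R_1$ at $(x,y)$ has bounded moments and vanishes unless $|\boldsymbol\Gamma|>\eta_0$. By Lemma \ref{l:neuron}(a), $\|\boldsymbol\Gamma\|_p\lesssim n^{-1/2}$ for all $p$. So this difference is $O(n^{-4})$ in every $L^p$, and it contributes $O(Ph^{-3}n^{-4})=O(\lambda)$ to $\Lambda[\mathcal R]$.

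To treat $\mathcal R_1$, let $e=(\delta_y-\delta_x)/r$. Let $J(x,y)$ collect the values of the $M^{(\ell)}$ on all pairs of functionals among $\delta_x$, $e$, $\partial_{x_i}\delta_x$ and $\partial_{y_j}\delta_y$. The operators $r\partial_{x_i}$ and $r\partial_{y_j}$ preserve smooth functions of $(x,r,\omega)$, and
\[
r\partial_{x_i}e=\omega_ie-\partial_{x_i}\delta_x,\qquad r\partial_{y_j}e=\partial_{y_j}\delta_y-\omega_je .
\]
For $|\alpha|,|\beta|\le1$, the chain rule thus gives $\partial_x^\alpha\partial_y^\beta\mathcal R_1=r\,g(x,r,\omega,J)$ with $g$ smooth. Since $\tilde\Theta$ vanishes to second order at zero and has compact support in $\boldsymbol\Gamma$,
\[
|g|+|\nabla_{x,r,\omega}g|\lesssim|J|^2,\qquad|\nabla_Jg|\lesssim|J|+|J|^2 .
\]

The functional $e$ is the average over the segment $[x,y]$ of the derivative in direction $\omega$. Lemma \ref{l:neuron}(a) therefore gives $\|J\|_p\lesssim n^{-1/2}$. If $t=|x-x'|<r/2$, then moving $x$ to $x'$ changes $\omega$ by $O(t/r)$, so
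\[
\|J(x,y)-J(x',y)\|_p\lesssim n^{-1/2}\big((t+h)^{1/2}+t/r\big).
\]
The prefactor $r$ absorbs the term $t/r$. If $t\ge r/2$, the values of $rg$ at $(x,y)$ and $(x',y)$ are each $O(t/n)$ in $L^p$. In both cases $\mathbf R=\partial_x^\alpha\partial_y^\beta\mathcal R_1$ satisfies
\[
\|\mathbf R(x,y)\|_p\lesssim1/n,\qquad\|\mathbf R(x,y)-\mathbf R(x',y)\|_p\lesssim(|x-x'|+h)^{1/2}/n .
\]

Now integrate against $\nu_a\otimes\nu_b$. If $u_b<1$, subtract the value at $y=x_b$. If $u_a<1$, subtract the first-order Taylor polynomial at $x=x_a$. Writing the remainders as integrals along segments gives
\[
\Big\|\iint\mathcal R_1\,d\nu_a\,d\nu_b\Big\|_p\lesssim u_a^{3/2}u_b/n .
\]
Each entry of $\Lambda[\mathcal R_1]$ thus has $L^p$ norm $O(w_aw_bh^{-1/2}/n)$. Hence $\|\Lambda[\mathcal R_1]\|_p\lesssim Ph^{-1/2}/n\le\lambda$. \qed

\subsection{Proof of Lemma \ref{l:dec}}

By \eqref{e:D}, $D_\ell(\ph\otimes\ph)=\gamma^{L-\ell}\ph\otimes\ph+Y$, where
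\begin{equation}\label{e:Y}
Y(x,y)=r^3\zeta_0\,\ph(x)^2+r^2\zeta_1\,\ph(x)\big(\ph(y)-\ph(x)\big)+r\zeta_2\big(\ph(y)-\ph(x)\big)^2
\end{equation}
is symmetric and the $\zeta_j$ are smooth in $(x,r,\omega)$. The matrix $\Lambda[\ph\otimes\ph]$ is a submatrix of $VV^T$, so we only need to treat $Y$. Call a pair $(a,b)$ \emph{far} if
\[
|x_a-x_b|>4C_0h^{-1/20}\max\{u_a,u_b\},
\]
and \emph{near} otherwise.

\emph{Far pairs.} Here $u_a,u_b<1$, and $r\asymp|x_a-x_b|$ on $B_a\times B_b$. Write
\[
Y=(q_0-\gamma^{L-\ell})\ph(x)\ph(y)+q_1\ph(x)^2+q_2\ph(y)^2 .
\]
Replace the three coefficients by their Taylor polynomials of degree $m-1$ at $(x_a,x_b)$. The pointwise error is $O(\cH^2h^{m/20})=O(\cH^2h^{d+3})$. The error in the $(a,b)$ entry is thus $O(w_aw_b\cH^2h^d)$, and the matrix of errors has Hilbert--Schmidt norm $O(\cH^2)$.

After this replacement, $\nu_b$ annihilates the second term and $\nu_a$ annihilates the third. The first term gives
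\[
\sum_{|\alpha|+|\beta|<m}c_{ab}^{\alpha\beta}\,V_{a,\alpha}V_{b,\beta},\qquad|c_{ab}^{\alpha\beta}|\lesssim u_a^{|\alpha|}u_b^{|\beta|}|x_a-x_b|^{1-|\alpha|-|\beta|}\lesssim1 .
\]
The coefficients are deterministic, so this defines a bounded map $\mathcal T$.

\emph{Near pairs.} These entries go into $\mathcal E$. By symmetry assume $u:=u_a\le u_b$, and put $\rho=h^{-1/20}u_b$. We claim that for every $y\in B_b$,
\begin{equation}\label{e:near}
\Big|\int Y(x,y)\,d\nu_a(x)\Big|\lesssim\cH\rho^2\osc(\ph,B_a)+\cH^2\rho u^2 .
\end{equation}
If $|y-x_a|\le2C_0u$, then $|Y|\lesssim\cH^2u^3$ by \eqref{e:Y} and Lemma \ref{l:neuron}(b), which suffices.

Otherwise $u<1$, and $u\lesssim r\asymp|y-x_a|\lesssim\rho$ for $x\in B_a$. Let $\pi$ be a best affine approximation of $\ph$ on $B_a$. By Lemma \ref{l:neuron}(b), $|\pi|+|\nabla\pi|\lesssim\cH$ and $|\ph(y)-\pi(x)|\lesssim\cH r$ on $B_a$. Replacing $\ph(x)$ by $\pi(x)$ in \eqref{e:Y} changes $Y$ by $O(\cH r^2\osc(\ph,B_a))$. The resulting function of $x$ has second derivatives $O(\cH^2r)$, and $\nu_a$ annihilates affine functions. This proves \eqref{e:near}.

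It follows that
\[
|\Lambda[Y]_{ab}|\lesssim w_aw_bh^{-1/10}\,\cH\big(\cH+u_a^{-3/2}\osc(\ph,B_a)\big).
\]
For each $a$ and each scale $u_b\ge u_a$, the near atoms $b$ satisfy $\sum w_b^2\lesssim h^{-d/20}$. The squares of all near entries therefore sum to at most
\[
Ch^{-(d+4)/20}\log(2/h)\,\cH^2\mathcal O\lesssim\sqrt P\,\cH^2\mathcal O,
\]
because $(d+4)/20\le d/4$. Lemma \ref{l:neuron} now gives $\|\mathcal E\|_p\lesssim P^{3/4}$. \qed

\end{document}
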